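\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Nearly $H_2$-reducible Hadamard matrices of order 6}
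\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Hadamard matrix of order 6 with one $2\times2$ Hadamard submatrix is known to be $H_2$-reducible. This theorem is here strengthened to a two-sided estimate, valid for every Hadamard matrix of order 6: the modulus of the permanent of any $2\times2$ submatrix is comparable to the product of the distances to nine smooth hypersurfaces of $H_2$-reducible matrices, no three of which meet. In particular, a permanent of size $\epsilon$ places the matrix within $C\sqrt\epsilon$ of an $H_2$-reducible one, and the exponent is optimal. It is also shown that any three orthogonal unimodular rows of length 6 can be completed to a Hadamard matrix, whereas four in general cannot.
\end{abstract}
\maketitle

\section{Introduction}

Complex Hadamard matrices (see \cite{TZ} for background) describe pairs of mutually unbiased bases, and those of order 6 have long been a test case for both subjects. A basic structural result in this order is due to Karlsson \cite{K1}: if a single $2\times2$ submatrix is Hadamard, then the rows and the columns can be paired so that all nine $2\times2$ blocks are Hadamard. Such matrices are called $H_2$-reducible, and they form a three-parameter family \cite{K2}.

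Much has since been learned about the remaining matrices. Following numerical work \cite{SNS}, Sz\"oll\H{o}si \cite{Sz} gave a construction depending on four phases, and Bondal and Zhdanovskiy \cite{BZ} proved that a four-dimensional family exists. C\'ardenes Wuttig and Tindall have recently shown that every Hadamard matrix of order 6 can be recovered from a $3\times3$ corner \cite{CT1}. In \cite{CT2} they give four-phase charts covering all classes other than that of Tao's isolated matrix, and prove that these classes form a connected space. The $H_2$-reducible matrices are thus a thin subset of the whole, and Karlsson's theorem says nothing about a matrix outside this subset, however close one of its submatrices is to being Hadamard.

In the present paper the hypothesis of that theorem is removed. The $H_2$-reducible matrices are shown to form 225 smooth hypersurfaces, each fixed by a reflection, and the deviation of any $2\times2$ submatrix from being Hadamard is determined, up to absolute constants, by the distances to nine of them. This is the main result (Theorem \ref{thm:main}). It contains Karlsson's theorem as the case of zero deviation, and it yields a stability theorem with the optimal exponent $1/2$. A compactness argument of \L ojasiewicz type would only give some unspecified exponent. The same methods decide for which $k$ every set of $k$ orthogonal unimodular rows of length 6 can be completed (Theorem \ref{thm:complete}). These two theorems appear to be new.

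The proofs use neither computer calculations nor the classifications above. One intermediate step, Proposition \ref{prop:manifold}, overlaps with \cite{BZ,CT2} in that it produces local four-dimensional charts. It is proved here in the infinitesimal form that is needed, namely that the defect is always 4. The idea of comparing a three-dimensional subspace with its orthogonal complement is also central in \cite{BZ}.

\section{Preliminaries}

A vector or matrix is \emph{flat} if all its entries have modulus one. The unit matrix is denoted by $E$, the row of ones by $\one$, and $\omega=e^{2\pi\ii/3}$. The notation $A\asymp B$ means that $A$ and $B$ are bounded by constant multiples of each other.

\begin{defn}
A flat matrix $H$ of order $N$ is \emph{Hadamard} if $HH^\dagger=NE$. Two such matrices are \emph{equivalent}, $H_1\sim H_2$, if they differ by permutations and phases of rows and columns. The set of dephased Hadamard matrices of order 6 (first row and column equal to 1), with the Euclidean distance, is denoted by $\cH$.
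\end{defn}

The set $\cH$ is identified with the set of Hadamard matrices modulo row and column phases. Permutations and transposition then act on it, and change distances by bounded factors only. The \emph{defect} of $H$ is the dimension of the solution space of the linearized unitarity constraints, modulo these phases.

Two known facts about Tao's matrix $S_6^{(0)}$ will be used. It is isolated \cite{TZ}, and up to equivalence it is the only Hadamard matrix of order 6 whose entries are cube roots of unity \cite{LOS}. Removing its equivalence class from $\cH$ therefore leaves a compact and open subset $\cM$.

For a pair of rows $I=\{i,i'\}$ and a pair of columns $J=\{j,j'\}$, let
\[
\per_{IJ}(H)=|h_{ij}h_{i'j'}+h_{ij'}h_{i'j}|.
\]
This is the modulus of the inner product of the two rows of the submatrix, so it vanishes precisely when the submatrix is Hadamard. A \emph{pairing} is a partition of $\{1,\dots,6\}$ into three pairs, also viewed as an involution. There are 15 pairings, and a given pair belongs to three of them.

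\begin{defn}
For pairings $\sigma$ and $\tau$, the \emph{mirror} $\cK_{\sigma\tau}$ consists of those $H\in\cH$ for which there are phases $r_i,c_j$ with
\begin{equation}\label{eq:mirror}
h_{ij}\,h_{\sigma i,\tau j}=r_ic_j,\qquad c_{\tau j}=-c_j\qquad(1\le i,j\le6).
\end{equation}
\end{defn}

These relations imply $r_{\sigma i}=-r_i$, so the definition is symmetric in rows and columns. They also imply $\per_{IJ}(H)=0$ for all nine blocks $I\in\sigma$, $J\in\tau$. Each mirror is thus a closed subset of $\cM$ consisting of $H_2$-reducible matrices.

\begin{defn}
A \emph{triple} is a flat $3\times6$ matrix $V$ with $VV^\dagger=6E$. Two rows are \emph{twins} if their entrywise ratio is proportional to a vector of signs. A triple without twin rows is \emph{smooth} if no two columns are proportional, and \emph{regular} if it has no $3\times3$ Hadamard submatrix.
\end{defn}

Modulo phases, the triples form a compact subset $\cZ$ of a 10-dimensional torus, given by six real equations. Taking the first three rows defines a map $\rho:\cH\to\cZ$.

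Three phases with sum zero form an equilateral triangle. The flat vectors orthogonal to a given flat vector in $\C^3$ therefore lie on two mutually orthogonal lines. If two columns of a triple are proportional, then $\sum_l|v_j^\dagger v_l|^2=18$ shows that the other four are orthogonal to them, and both lines occur since the columns span $\C^3$. Hence regular triples are smooth. Note also that two orthogonal flat rows of length 6 are twins as soon as their ratio has three equal entries.

With $F=(\omega^{kl})_{k,l\in\mathbb Z_3}$ and $D=\diag(d_0,d_1,d_2)$ unitary, the Fourier family is
\[
H(D)=\begin{pmatrix}F&DF\\F&-DF\end{pmatrix}.
\]
Its rows are labelled $(\varepsilon,k)$ and its columns $(j,l)$, with $\varepsilon=\pm1$ and $j=0,1$, so that the entries are $(\varepsilon d_k)^j\omega^{kl}$. The matrix $H(E)$ is symmetric and equivalent to the Fourier matrix $F_6$.

Parts (a) and (b) of the next lemma are essentially known \cite{Sz,CT2}.

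\begin{lem}\label{lem:special}
Let $H\in\cM$.

\emph{(a)} A triple with twin rows is, up to equivalence, part of some $H(D)$. If $H$ has twin rows, then $H\sim H(D)$, and the other four rows form two pairs of twins.

\emph{(b)} If $H$ has a $3\times3$ Hadamard submatrix, then $H$ or $H^T$ has twin rows.

\emph{(c)} If $H\not\sim F_6$, then in at least one of $H$ and $H^T$ every pair of rows is contained in a regular triple of rows.

\emph{(d)} If the first three rows of $H$ form a smooth (regular) triple, so do the last three.
\end{lem}

\begin{proof}
(a) Let the twins be $\one$ and $(1,1,1,-1,-1,-1)$. Any further row is $(u,v)$, where $u$ and $v$ are multiples of $(1,\omega,\omega^2)$ or of its conjugate. Two orthogonal rows of this kind are either twins or orthogonal on each half. This gives the form $H(D)$.

(b) By unitarity the three complementary blocks are Hadamard too, and one may take
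\[
H=\begin{pmatrix}F&DF\\FD'&G\end{pmatrix},\qquad G=-\tfrac13FD'F^\dagger DF.
\]
The matrix $G$ is a Fourier transform of the function $d'_kd_l\omega^{-kl}$ on $\mathbb Z_3^2$. As $G$ is flat, the autocorrelations of this function at the shifts $(1,\pm1)$ vanish. This says that $A_tB_t=0$ for $t=\pm1$, where
\[
A_t=\sum_kd'_{k+1}\bar d'_k\,\omega^{-tk},\qquad B_t=\sum_ld_{l+1}\bar d_l\,\omega^{-tl}.
\]
Now $A_t=0$ means that $d'_k$ or $d'_k\omega^{-tk^2}$ is proportional to a character of $\mathbb Z_3$, and likewise for $B_t$. If $d'$ or $d$ is proportional to a character, there are twin rows or columns. Otherwise $A_t=B_{-t}=0$ for some $t$, and after permutations and rephasing $d'_k=\omega^{tk^2}$, $d_l=\omega^{-tl^2}$. The form $t(k^2-l^2)-kl$ takes each of the values $\pm1$ four times, so $G_{00}=1$. Completing the square shows that all entries of $G$ are cube roots of unity. Then $H\sim S_6^{(0)}$, which is excluded.

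(c) If neither $H$ nor $H^T$ has twin rows, all triples are regular by (b). Otherwise one may assume $H=H(D)$. Extend a given pair of columns to three columns that do not all have the same $j$. Two columns with the same $j$ are not twins. Suppose that two columns with different $j$ are twins, or that the three columns contain a Hadamard submatrix (whose rows then have distinct $k$). Then $d$ is a character up to signs and a scalar, so that $H(D)\sim H(E)$.

(d) Distinct columns have opposite inner products in the two triples. By (a), twins in one triple force twins in the other.
\end{proof}

\begin{lem}\label{lem:tangent}
Put $\delta_k=d_{k+1}\bar d_k$. Modulo row and column phases, the solutions of the linearized unitarity constraints at $H(D)$ are the phase variations
\begin{equation}\label{eq:tangent}
R=j\,q_k+\varepsilon\re\bigl(y\,\delta_{k+1}^{2j-1}\omega^{-l}\bigr),\qquad q\in\R^3,\ \ \sum_kq_k=0,\ \ y\in\C.
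\end{equation}
In particular, the defect is 4.
\end{lem}

\begin{proof}
Write $R=P^j_k(l)+\varepsilon Q^j_k(l)$, and put $\hat Q=\sum_l\omega^lQ(l)$, and similarly for $P$. Orthogonality of the rows $(\pm,k)$ says that $Q^0_k$ and $Q^1_k$ have the same mean. Orthogonality of $(\varepsilon,k+1)$ and $(\varepsilon',k)$, for all signs, says that
\[
\hat P^j_{k+1}=\hat P^j_k,\qquad\hat Q^0_{k+1}=\delta_k\hat Q^1_k,\qquad\hat Q^0_k=\delta_k\hat Q^1_{k+1}.
\]
Since $\delta_0\delta_1\delta_2=1$, the solutions of the last two relations are the complex multiples of $\hat Q^j_k=\delta_{k+1}^{2j-1}$. The remaining freedom consists of $jq_k$ and of row and column phases.
\end{proof}

\section{Nearly $H_2$-reducible Hadamard matrices}

The main result relates each $2\times2$ submatrix of an arbitrary Hadamard matrix to the nine mirrors in which that submatrix is a block.

\begin{thm}\label{thm:main}
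The set $\cM$ is a four-dimensional manifold, and each mirror is a nonempty, compact, smooth hypersurface in $\cM$. There is an absolute constant $C$ such that for every $H\in\cH$, every pair of rows $I$ and every pair of columns $J$,
\begin{equation}\label{eq:main}
C^{-1}\per_{IJ}(H)\le\prod_{\sigma\ni I,\ \tau\ni J}\dist(H,\cK_{\sigma\tau})\le C\per_{IJ}(H).
\end{equation}
No three of the nine mirrors in this product have a common point.
\end{thm}

The stability theorem will follow as a corollary.

\medskip

The proof is divided into several steps. It is first shown that regular triples can be used as coordinates on $\cM$. The mirrors are then located in these coordinates.

Let $\fg$ be the space of traceless Hermitian $3\times3$ matrices, with the inner product $\frac12\tr XY$. Write $\fg=\fh\oplus\fm$, with $\fh$ diagonal and $\fm$ off-diagonal, and identify $\fm$ with $\C^3$ through $z=(X_{23},X_{31},X_{12})$. Until the end of the proof of Lemma \ref{lem:rigid}, $(k,i,j)$ denotes a cyclic permutation of $(1,2,3)$ whenever the three occur together. For $h\in\fh$ put $\alpha_k(h)=h_{ii}-h_{jj}$. Then $\ii[h,X]$ has the coordinates $\ii\alpha_k(h)z_k$. Hence, for $0\ne X\in\fm$,
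\begin{equation}\label{eq:bracket}
\begin{gathered}
\text{either $\ii[\fh,X]$ is a real line in one coordinate axis of $\C^3$,}\\
\text{or it is not contained in any complex line.}
\end{gathered}
\end{equation}

Let $\varphi(X,Y,Z)=\im\tr XYZ$, which is alternating on Hermitian matrices. With $\varpi_k=d\re z_k\wedge d\im z_k$, its restriction to $\fg$ is
\begin{equation}\label{eq:phi}
\varphi=\im(dz_1\wedge dz_2\wedge dz_3)-\sum_k\alpha_k\wedge\varpi_k .
\end{equation}
Let $\psi$ be the Hodge dual of $\varphi$ in $\fg$. It is classical that the conjugation invariant 5-forms on $\fg$ are the multiples of the antisymmetrization of $\tr X_1X_2X_3X_4X_5$. Thus $\psi$ is such a multiple.

For a $3\times6$ matrix $V$ whose columns $v_j$ have squared norm 3, define
\[
L_V:\Bigl\{c\in\R^6:\sum_jc_j=0\Bigr\}\to\fg,\qquad L_Vc=\sum_jc_jv_jv_j^\dagger,
\]
and let $T_V$ be the image. A \emph{complement} of a triple $V$ is a $3\times6$ matrix $W$, not necessarily flat, with $V^\dagger V+W^\dagger W=6E$. Its columns have squared norm 3, and $w_j^\dagger w_l=-v_j^\dagger v_l$ for $j\ne l$. The trace of a product of $n\geq2$ of the matrices $v_jv_j^\dagger$, with distinct indices, is a product of $n$ such inner products. Consequently
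\begin{equation}\label{eq:complement}
\|L_Wc\|=\|L_Vc\|,\qquad L_W^*\varphi=-L_V^*\varphi,\qquad L_W^*\psi=-L_V^*\psi .
\end{equation}
For a triple $V$ one has $T_V\subset\fm$. The orthogonal complement of $T_V$ in $\fm$ is
\[
N_V=\{X\in\fm:\ v_j^\dagger Xv_j=0\text{ for all }j\}.
\]

\begin{lem}\label{lem:triple}
Let $V$ be a smooth triple.

\emph{(a)} Every nonzero element of $N_V$ has at least two nonzero coordinates, and $N_V$ lies in a complex line. If $V$ is regular, then $\dim T_V=5$.

\emph{(b)} If $X\in\fm$ and $\ii[\fh,X]\subset N_V$, then $X=0$.

\emph{(c)} The six equations of $\cZ$ are independent at $V$, so that $\cZ$ is a four-dimensional manifold near $V$.
\end{lem}

\begin{proof}
(a) An element of $N_V$ with just one nonzero coordinate would make two rows twins.

Let $V$ be regular, and suppose that $L_Vc=0$ with $c\ne0$. Then also $L_Wc=0$, so $\diag(c)$ anticommutes with the Hermitian unitary matrix $S=(V^\dagger V-W^\dagger W)/6$. Hence $S_{jl}=0$ unless $c_j=-c_l$, and opposite values occur equally often in $c$. The diagonal of $S$ is zero, and $|S_{jl}|=|v_j^\dagger v_l|/3<1$ for $j\ne l$, so each row of $S$ has at least two nonzero entries. Every nonzero value in $c$ therefore occurs at least twice, and zero occurs at least three times if at all. This forces $c$ to consist of two opposite values, three times each. Three columns of $V$ are then orthogonal, a contradiction. Thus $\dim T_V=5$, and $N_V$ is a real line.

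If $V$ is not regular, it consists of two Hadamard blocks. For each block, the off-diagonal parts of the three matrices $v_jv_j^\dagger$ are $z,\omega z,\omega^2z$ for some $z$ with $z_1z_2z_3=1$, and they span a complex line. The two lines are distinct because no columns are proportional. Hence $N_V$ is a complex line.

(b) This follows from (a) and (\ref{eq:bracket}).

(c) The equations say that the off-diagonal part of $\sum_jv_jv_j^\dagger$ vanishes. The image of their differential is spanned by the matrices $\ii[h,v_jv_j^\dagger]$, $h\in\fh$. If $X\in\fm$ is orthogonal to all of these, then $\ii[\fh,X]\subset N_V$, and $X=0$ by (b).
\end{proof}

The next lemma shows that, locally, flatness can be recognized from data that are preserved in (\ref{eq:complement}). Let $\mathcal O$ be the set of 3-forms on a five-dimensional Euclidean space that, in some orthonormal coordinates, are positive multiples of $dx_0\wedge(dx_1\wedge dx_2+dx_3\wedge dx_4)$. Note that $\mathcal O=-\mathcal O$. Let $\cD$ be the set of five-dimensional subspaces $T\subset\fg$ with
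\[
\varphi|_T\in\mathcal O,\qquad\psi|_T=0 .
\]
For a unit vector $m\in\fm$, let $T^m$ be its orthogonal complement in $\fm$.

\begin{lem}\label{lem:rigid}
Every $T^m$ belongs to $\cD$. If $m$ has at least two nonzero coordinates, then every $T\in\cD$ close to $T^m$ has the form $UT^{m'}U^\dagger$, with $U$ unitary and close to $E$.
\end{lem}

\begin{proof}
The form $\varphi$ vanishes on $\fh\oplus\R m$, so $\psi$ vanishes on $T^m$. Write $T^m=\R\,\ii m\oplus\Pi$, where $\Pi$ is the complex orthogonal complement of $m$ in $\C^3$. Choose unitary coordinates $\zeta_0,\zeta_1,\zeta_2$ of determinant one in which $m=(1,0,0)$. By (\ref{eq:phi}),
\[
\varphi|_{T^m}=d\im\zeta_0\wedge\re(d\zeta_1\wedge d\zeta_2)\in\mathcal O .
\]
Thus $T^m$ and all its unitary conjugates lie in $\cD$.

The map $(Y,m')\mapsto e^{\ii Y}T^{m'}e^{-\ii Y}$, with $Y\in\fm$, is an immersion at $(0,m)$. Indeed, a variation in its kernel has $\ii[Y,T^m]\perp\fh$, that is, $\ii[\fh,Y]\subset\R m$. Then $Y=0$ by (\ref{eq:bracket}), and the variation of $m'$ vanishes as well. The domain has dimension $6+5=11$, and the Grassmannian has dimension 15. It is therefore enough to show that $\cD$ is defined near $T^m$ by four independent equations.

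The set $\mathcal O$ is an orbit of the group of rotations, reflections and dilations. Its tangent space at $\varphi|_{T^m}$ is the sum of the 3-forms on $\Pi$ and the products of $d\im\zeta_0$ with the self-dual 2-forms on $\Pi$. The latter are spanned by the K\"ahler form and the real and imaginary parts of $d\zeta_1\wedge d\zeta_2$. So $\mathcal O$ has codimension three, and the normal component of a 3-form $\beta$ is the Hermitian form
\[
z\mapsto\beta(\ii m,z,\ii z)\quad\text{on $\Pi$, taken modulo }\R|z|^2 .
\]
It must be shown that the first variations of this component of $\varphi|_T$, and of $\psi|_T$, can be prescribed arbitrarily.

For $g\in\C^3$ put $\gamma_k=\re(\bar g_kz_k)$, and define $\eta:T^m\to\fh$ by $\alpha_k\circ\eta=\gamma_j-\gamma_i$. The deformation $X\mapsto X+t\eta(X)$ of $T^m$ is isometric to first order. The part of $\psi$ of degree one in $\fh$ is a nonzero multiple of $\sum_k(\alpha_i-\alpha_j)\wedge\varpi_i\wedge\varpi_j$, and there is no part of degree zero. Up to nonzero constants, the variations of $\varphi$ and $\psi$ are therefore the restrictions to $T^m$ of
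\[
\sum_k\gamma_k\wedge(\varpi_i-\varpi_j)\qquad\text{and}\qquad\sum_k\gamma_k\wedge\varpi_i\wedge\varpi_j .
\]
After rotating the coordinates $z_k$, which does not affect the $\varpi_k$, one may take $m$ real. Write $g=u+\ii s$ with $u,s\in\R^3$. The second variation is then proportional to $\sum_km_ks_k$, and the first has the normal component
\[
q(z)=\sum_k\Bigl\{m_ks_k\bigl(|z_i|^2-|z_j|^2\bigr)+\im\bigl(\bar g_kz_k(m_i\bar z_i-m_j\bar z_j)\bigr)\Bigr\}.
\]

On $\Pi$ one has $\im(z_i\bar z_j)=\lambda(z)m_k$, where $\lambda$ spans the Hermitian forms that vanish on real vectors. For $s=0$ this gives $q=2\lambda\sum_ku_km_im_j$, which can be any multiple of $\lambda$. For $u=0$ and real $z=\xi\perp m$,
\[
q(\xi)=\sum_ks_k\bigl\{m_k(\xi_i^2-\xi_j^2)-\xi_k(m_i\xi_i-m_j\xi_j)\bigr\}.
\]
By counting dimensions, it remains to show that $s=0$ if $q(\xi)$ is a multiple of $|\xi|^2$ and $\sum_km_ks_k=0$.

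Suppose first that all $m_k\ne0$, and put $n_k=1-m_k^2>0$. Eliminating $\xi_k$ from the $k$th term gives
\[
q(\xi)=\sum_k\frac{s_k}{m_k}\bigl(n_j\xi_i^2-n_i\xi_j^2\bigr).
\]
The three squares $\xi_k^2$ are linearly independent on $m^\perp$. Their coefficient vector is the vector product of $n$ and $(s_k/m_k)$. Being orthogonal to $n$, it is a multiple of $(1,1,1)$ only if it vanishes. Then $s_k=t\,m_kn_k$, and $\sum_km_ks_k=0$ gives $t=0$.

If instead $m_3=0$, say, put $\xi=(m_2t,-m_1t,\xi_3)$. Then $|\xi|^2=t^2+\xi_3^2$ and
\[
q(\xi)=(m_1s_1-m_2s_2)(t^2-\xi_3^2)-2m_1m_2s_3\,t\xi_3 ,
\]
and again $s=0$.
\end{proof}

\begin{prop}\label{prop:manifold}
The set $\cM$ is a real-analytic manifold of dimension four, and all its members have defect 4. The map $\rho$ is a local diffeomorphism at every $H\in\cM$ for which $\rho(H)$ is smooth. A regular triple has at most one completion to a Hadamard matrix, up to the order and phases of the new rows.
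\end{prop}

\begin{proof}
Let $H\in\cM$ consist of a smooth triple $V$ followed by a triple $W$, which is smooth by Lemma \ref{lem:special}(d). A linearized deformation that fixes $V$ changes $W$ by $\ii XW$, with $X$ Hermitian. It preserves flatness only if $w_j^\dagger[h,X]w_j=0$ for all $j$ and all $h\in\fh$, and $X$ is then diagonal by Lemma \ref{lem:triple}(b). Hence $d\rho$ maps the linearized deformations injectively to the four-dimensional tangent space of $\cZ$. Together with Lemmas \ref{lem:special}(c) and \ref{lem:tangent}, this shows that the defect is at most 4 throughout $\cM$.

Now let $V$ be regular, so that $W$ is regular too. By Lemma \ref{lem:triple}(a), $T_W=T^m$, where $m$ has at least two nonzero coordinates. Any triple $V'$ close to $V$ has a complement $W'$ close to $W$. Since $T_{V'}$ is a hyperplane in $\fm$, it lies in $\cD$, and by (\ref{eq:complement}) so does $T_{W'}$. Lemma \ref{lem:rigid} gives a unitary $U$ close to $E$ with $T_{U^\dagger W'}\subset\fm$. This means that each row of $U^\dagger W'$ has entries of constant modulus, so $U^\dagger W'$ is flat. Thus $\rho$ maps every neighbourhood of $H$ onto a neighbourhood of $V$.

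By Lemma \ref{lem:special}(c), the semialgebraic set $\cH$ therefore has dimension at least four in every neighbourhood of any $H\in\cM$ with $H\not\sim F_6$. The same holds at $H(E)$, which is a limit of such matrices $H(D)$. On the other hand, by the implicit function theorem, $\cH$ is locally contained in a connected analytic manifold whose dimension is the defect. The defect is therefore 4, and the analytic equations of $\cH$ vanish identically on that manifold. This proves the first two assertions.

Finally, let $V$ be regular, and let $UW$ be another flat complement, with $U$ unitary. Then $U^\dagger\fh U\subset T_W^\perp=\fh\oplus\R m$. If $U^\dagger\fh U\ne\fh$, this plane contains a nonzero $h\in\fh$ and an element of $m+\fh$. These commute, so $[h,m]=0$. Two of the numbers $\alpha_k(h)$ then vanish, and $h=0$, a contradiction. Hence $U$ normalizes $\fh$, and is a permutation matrix up to phases.
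\end{proof}

From now on the rows of a triple are normalized as $(\one,a,x)$. The row $a$ is called \emph{$\tau$-odd} if $a_{\tau j}=-a_j$ for all $j$. In that case
\[
(\Theta y)_j=a_j\bar y_{\tau j}
\]
defines an antiunitary map with $\Theta^2=-1$, $\Theta\one=a$ and $\Theta y\perp y$. For $\sigma\ni\{1,2\}$, the relations (\ref{eq:mirror}) say precisely that the second row $a$ of $H$ is $\tau$-odd and that $\Theta$ maps row $i$ to a multiple of row $\sigma i$. In particular, for fixed $\tau$, the three mirrors $\cK_{\sigma\tau}$ with $\sigma\ni\{1,2\}$ are disjoint.

The block normal form in the following proof goes back to \cite{K2}.

\begin{prop}\label{prop:symmetric}
If $a$ is $\tau$-odd, the triple $(\one,a,x)$ can be completed to a Hadamard matrix with rows $\one,a,x,\Theta x,y,\Theta y$.
\end{prop}

\begin{proof}
The first four rows are flat and orthogonal. Choose any $y$ of squared norm 6 orthogonal to them. The six rows are then orthogonal, and the column norms give $|y_j|^2+|y_{\tau j}|^2=2$. With the columns paired by $\tau$, the nine blocks are $\sqrt2\,U_{\mu\nu}$, where $\mu,\nu=0,1,2$ and each $U_{\mu\nu}$ is unitary.

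Three unitary matrices with sum zero, the first of which is $E$, have the form $E,\Omega,\Omega^2$ with $\Omega^3=E$. Normalizing the first block row and block column therefore gives $U_{\mu\nu}=A_\mu\Omega^{\mu\nu}B_\nu$, with $A_\mu$ and $B_\nu$ unitary.

Identify the traceless Hermitian $2\times2$ matrices with $\R^3$, and put $Z=\diag(1,-1)$. Let $\Delta_\mu$ be the determinant of the three vectors $U_{\mu\nu}ZU_{\mu\nu}^\dagger$, $\nu=0,1,2$. Then
\[
\Delta_\mu=\det(b_0,Q^\mu b_1,Q^{2\mu}b_2),
\]
where $b_\nu=B_\nu ZB_\nu^\dagger$ and $Q$ is the rotation induced by $\Omega$. If $Q$ is trivial, $\Delta_\mu$ does not depend on $\mu$. Otherwise write $b_\nu=(\zeta_\nu,t_\nu)\in\C\times\R$, with $Q$ acting as multiplication by $\omega$ on $\C$. This gives
\[
\Delta_\mu=\im\bigl(\omega^\mu(t_0\bar\zeta_1\zeta_2+t_1\bar\zeta_2\zeta_0+t_2\bar\zeta_0\zeta_1)\bigr).
\]
For $\mu=0,1$ the blocks are flat, so the three matrices have zero diagonal and $\Delta_\mu=0$. In either case it follows that $\Delta_2=0$.

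Some unit vector of $\R^3$ is thus orthogonal to all three matrices $U_{2\nu}ZU_{2\nu}^\dagger$. Equivalently, there is a unit row vector $c\in\C^2$ with $cU_{2\nu}ZU_{2\nu}^\dagger c^\dagger=0$ for all $\nu$. The row $c_1y+c_2\Theta y$ is then flat, and can be used in place of $y$.
\end{proof}

Let $\cZ_\tau$ be the set of triples for which $a$ is $\tau$-odd.

\begin{prop}\label{prop:factor}
Let $V_0=(\one,a,x)$ be a regular triple with $a_1+a_2=0$. Then $V_0\in\cZ_\tau$ for either one or two of the pairings $\tau\ni\{1,2\}$. Near $V_0$, each of these sets $\cZ_\tau$ is the zero set in $\cZ$ of a smooth function $\kappa_\tau$ with $d\kappa_\tau\ne0$, and
\[
|a_1+a_2|\asymp\prod_{\tau\ni\{1,2\},\ V_0\in\cZ_\tau}|\kappa_\tau| .
\]
\end{prop}

\begin{proof}
The relations $\sum a_j=\sum a_j^{-1}=0$ imply, throughout $\cZ$, that
\begin{equation}\label{eq:identity}
(a_3+a_4)(a_3+a_5)(a_3+a_6)=-\frac{a_3(a_1a_2a_3+a_4a_5a_6)}{a_1a_2}\,(a_1+a_2).
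\end{equation}
At $V_0$ the last four columns can therefore be ordered so that $a=(\alpha,-\alpha,\beta,-\beta,\gamma,-\gamma)$. As there are no twins, one may assume $\gamma\ne\pm\alpha$. The fraction in (\ref{eq:identity}) is then nonzero near $V_0$. The factors on the left that vanish at $V_0$ correspond to the pairings $\tau\ni\{1,2\}$ with $V_0\in\cZ_\tau$. There are two if $\beta=\pm\gamma$, and otherwise one. When there are two, they play symmetric roles. So it suffices to treat $\tau=(12)(34)(56)$.

Write $a_{2\nu}=-a_{2\nu-1}e^{\ii\theta_\nu}$ for $\nu=1,2,3$. The set $\cZ_\tau$ is defined in the 10-dimensional torus by the seven real equations
\[
\theta_1=\theta_2=\theta_3=0,\qquad\sum_jx_j=\sum_jx_j\bar a_j=0 .
\]
These are independent at $V_0$. To see this, keep $a$ $\tau$-odd and put
\[
u_\nu=(p_\nu,r_\nu)=\tfrac12\bigl(x_{2\nu-1}+x_{2\nu},\ \bar a_{2\nu-1}(x_{2\nu-1}-x_{2\nu})\bigr).
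\]
The $u_\nu$ are unit vectors in $\C^2=\R^4$, and the last four equations say that $u_1+u_2+u_3=0$. The real inner product of any two of them is thus $-1/2$.

If $p_\nu r_\nu\ne0$, the three phases $a_{2\nu-1},x_{2\nu-1},x_{2\nu}$ are smooth local functions of $u_\nu$, since $a_{2\nu-1}r_\nu/p_\nu$ is imaginary. Their variations then move $u_\nu$ in every direction of the hyperplane $u_\nu^\perp$, and two such hyperplanes span $\R^4$. The remaining possibility is that two of the $u_\nu$ lie on coordinate axes. As they are not orthogonal, all three lie on the same axis. If all $r_\nu=0$, the variations include $(\ii p_\nu,0)$ and $(0,\ii\bar a_{2\nu-1}p_\nu)$, which span $\R^4$ unless $a$ and $x$ are twins. If all $p_\nu=0$, they include $(0,\ii r_\nu)$ and $(\ii a_{2\nu-1}r_\nu,0)$, which span $\R^4$ unless $\one$ and $x$ are twins. This proves the independence.

Hence $\cZ_\tau$ is a three-dimensional manifold near $V_0$, whose tangent space is the common kernel of the $d\theta_\nu$ in that of $\cZ$. On the tangent space of $\cZ$ one has $\alpha\,d\theta_1+\beta\,d\theta_2+\gamma\,d\theta_3=0$. Since $\gamma\ne\pm\alpha$, the common kernel is the kernel of $d\theta_2$. So $d\theta_2\ne0$, and $\kappa_\tau=\theta_2$ defines $\cZ_\tau$ near $V_0$. Finally $|a_3+a_4|\asymp|\theta_2|$, and the estimate follows from (\ref{eq:identity}).
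\end{proof}

The pieces can now be assembled.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:manifold} and compactness, it is enough to work near a fixed $H_0\in\cH$. The claim is that at most two of the nine mirrors pass through $H_0$, that these are smooth hypersurfaces there, and that $\per_{IJ}$ is comparable to the product of the moduli of their defining functions. Each such modulus is comparable to the distance to the mirror, and the distances to the other mirrors are locally bounded below. The mirrors are nonempty because permutations act transitively on them and $H(E)$ lies on one, as seen below.

If $\per_{IJ}(H_0)\ne0$, none of the nine mirrors contains $H_0$, and the claim is trivial. So let $\per_{IJ}(H_0)=0$, which implies $H_0\in\cM$. There are two cases.

\medskip

\emph{Case 1.} $H_0\not\sim F_6$.

By Lemma \ref{lem:special}(c), after permutations and possibly a transposition, $I=J=\{1,2\}$ and $\rho(H_0)$ is regular. Then $\rho$ is a local diffeomorphism, and $\per_{IJ}=|a_1+a_2|$. By Proposition \ref{prop:symmetric} and the uniqueness in Proposition \ref{prop:manifold}, near $H_0$,
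\[
\rho^{-1}(\cZ_\tau)=\bigcup_{\sigma\ni I}\cK_{\sigma\tau}.
\]
The three sets on the right are closed and disjoint, so at most one of them comes near $H_0$. The claim is now Proposition \ref{prop:factor}.

\medskip

\emph{Case 2.} $H_0=H(E)$.

The block in rows $(\varepsilon,k),(\varepsilon',k')$ and columns $(j,l),(j',l')$ is Hadamard exactly when $\varepsilon\ne\varepsilon'$, $j\ne j'$, and $k=k'$ or $l=l'$. For $c\in\mathbb Z_3$, consider the pairings
\begin{align*}
\sigma_*(\varepsilon,k)&=(-\varepsilon,k),&\sigma_c(\varepsilon,k)&=(-\varepsilon,c-k),\\
\tau_*(j,l)&=(1-j,l),&\tau_c(j,l)&=(1-j,c-l).
\end{align*}
If $H_0\in\cK_{\sigma\tau}$, all nine blocks are Hadamard, so $\sigma=\sigma_*$ or $\tau=\tau_*$. For $\sigma=\sigma_*$, (\ref{eq:mirror}) holds if and only if $j'=1-j$ and $l+l'$ is constant, where $(j',l')=\tau(j,l)$. The mirrors through $H_0$ are therefore the six sets $\cK_{\sigma_*\tau_c}$ and $\cK_{\sigma_c\tau_*}$.

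The fixed points of the involution $(h_{ij})\mapsto(\bar h_{\sigma i,\tau j})$ of $\cM$ are the solutions of the first relation in (\ref{eq:mirror}). For these $c_{\tau j}/c_j$ is a constant sign, which depends continuously on $H$. Near $H_0$, each of the six mirrors is thus the fixed set of its involution. In the coordinates (\ref{eq:tangent}) the differentials of these involutions are
\[
(q_k,y)\mapsto(q_k,\omega^c\bar y)\qquad\text{and}\qquad(q_k,y)\mapsto(q_{c-k},y),
\]
respectively. These are reflections in six distinct hyperplanes. The six mirrors are therefore smooth, pairwise transverse hypersurfaces near $H_0$.

Since $H_0$ is symmetric, one may assume $I=\{(+,k),(-,k)\}$ and $J=\{(0,l),(1,l')\}$. Write the cross ratio of this block as $-e^{\ii\theta}$, so that $\per_{IJ}\asymp|\theta|$. By (\ref{eq:tangent}), at $H(D)$,
\begin{equation}\label{eq:dtheta}
d\theta=2\re\bigl(y(\bar\delta_{k+1}\omega^{-l}-\delta_{k+1}\omega^{-l'})\bigr).
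\end{equation}

If $l\ne l'$, the only one of the nine mirrors through $H_0$ is $\cK_{\sigma_*\tau_{l+l'}}$. The function $\theta$ vanishes on it, and $d\theta\ne0$ at $D=E$. So $\theta$ is a defining function.

If $l=l'$, there are two, namely $\cK_{\sigma_*\tau_{2l}}$ and $\cK_{\sigma_{2k}\tau_*}$. Let $\kappa$ and $\kappa'$ be defining functions. As $\theta$ vanishes on both mirrors, $\theta=\kappa\kappa'g$ with $g$ smooth. Formula (\ref{eq:dtheta}) now reads $d\theta=4\im(\delta_{k+1})\im(y\omega^{-l})$, which vanishes only to first order as $D\to E$. Hence $\theta$ does not vanish to third order at $H_0$, and $g(H_0)\ne0$.

\medskip

The claim holds in both cases, and the theorem follows.
\end{proof}

For $\per_{IJ}(H)=0$ the theorem places $H$ on a mirror, which is Karlsson's result. For small permanents it gives the following.

\begin{cor}\label{cor:stable}
There is an absolute constant $C'$ with the following property. If a $2\times2$ submatrix of $H\in\cH$ has a permanent of modulus at most $\epsilon$, then $H$ is within $C'\sqrt\epsilon$ of a Hadamard matrix that splits into nine Hadamard blocks, one of them in the given position. The exponent $1/2$ cannot be increased, even if all $H_2$-reducible matrices are admitted.
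\end{cor}

\begin{proof}
No three of the nine mirrors meet, so by compactness the seven largest distances in (\ref{eq:main}) are bounded below by a positive constant. The square of the smallest distance is therefore at most a constant times $\epsilon$.

For the last statement, take a smooth curve $H_t$ in $\cM$ through $H_0=H(E)$ that is transverse to the six mirrors of Case 2. All $H_2$-reducible matrices near $H_0$ lie on these mirrors, so their distance from $H_t$ is at least a constant times $|t|$. But the blocks with $k=k'$ and $l=l'$ have permanents $O(t^2)$.
\end{proof}

\section{Completion of orthogonal rows}

Proposition \ref{prop:manifold} shows that completability is stable under small changes of a regular triple. In fact there is no obstruction at all: in $\C^6$, three orthonormal vectors unbiased to a given basis always belong to a basis unbiased to it. For completion problems in other sizes, see \cite{BS}.

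\begin{thm}\label{thm:complete}
Let $1\le k\le6$. Every flat $k\times6$ matrix with orthogonal rows can be completed to a Hadamard matrix if and only if $k\ne4$. For a regular triple the completion is unique, up to the order and phases of the new rows.
\end{thm}

\begin{proof}
The cases $k=1,6$ are trivial, and for $k=5$ the missing row is flat by the column norms. Uniqueness is part of Proposition \ref{prop:manifold}.

\medskip

\emph{The possible third rows.} Let $a_j=e^{\ii t_j}$ be distinct, with $\sum a_j=0$, and put $P(z)=\prod_j(z-a_j)$. By Lagrange interpolation, the rows orthogonal to $\one$ and $a$ are
\[
x_j=a_jf(a_j)/P'(a_j),\qquad\deg f\le3 .
\]
Such a row is flat when the trigonometric polynomial $r(t)=|f(e^{\ii t})|^2$ satisfies $r(t_j)=|P'(a_j)|^2$. The real trigonometric polynomials of degree at most 3 with these values form a line
\[
r_0+\lambda p,\qquad p(t)=\prod_j\sin\frac{t-t_j}2 .
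\]
One may take $r_0=\frac32\sum_{n=1}^4|f_n|^2$, where the $f_n$ correspond to an orthonormal basis of $\{\one,a\}^\perp$. Indeed, the projection onto this space has constant diagonal $2/3$. This $r_0$ is strictly positive and continuous in $a$. Since $p$ changes sign, the nonnegative members of the line form a compact segment. Its endpoints depend continuously on $a$, and each of them has a zero.

By the Fej\'er--Riesz theorem every member of the segment equals $|f|^2$ for some $f$ of degree at most 3. Explicitly, $f$ is a constant times three factors, each of the form $z-w$ or $1-\bar wz$, where the three points $w$ of the closed unit disc are determined by $r$ and move continuously with it. A path of such polynomials $r$ can thus be lifted to a path of polynomials $f$, from any starting point.

If the triple $(\one,a,x)$ has twin rows, then $x$ is, up to a phase, $\one$ or $a$ multiplied by signs. The $a_j$ then form two equilateral triangles, so $P=(z^3-u)(z^3-v)$, and $f$ is a multiple of $z$ or $z^2$. Consequently the triple is smooth whenever $r$ is not constant.

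\medskip

\emph{The case $k=3$.} Triples with twin rows are completable by Lemma \ref{lem:special}(a). A triple $(A\ B)$ with Hadamard blocks is completed, within $\cM$, by $(A\ {-B})$. Since $\rho(\cM)$ is compact, it remains to treat a dense set of regular triples.

The regular triples with distinct $a_j$ form such a set. By Proposition \ref{prop:factor}, those without a $2\times2$ Hadamard submatrix are dense, and among these consider the ones with $a_1=a_2=1$, say. Recall that a planar $n$-gon with given nonzero side lengths depends on at most $n-3$ parameters, up to rotation. The relation $2+a_3+\dots+a_6=0$ leaves two parameters. The relation $\sum_{j\ge3}x_j(\bar a_j-1)=0$, whose terms are nonzero as there are no twins, leaves one more. Finally $x_1$ and $x_2$ are determined, up to order, by their nonzero sum. These triples therefore form a set of dimension at most three.

By Proposition \ref{prop:manifold} and compactness, $\rho(\cM)$ meets the set of smooth triples in a subset that is both open and closed. So it suffices to join a regular triple with distinct $a_j$, through smooth triples, to a triple with a $3\times3$ Hadamard submatrix.

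First keep $a$ fixed. The segment contains at most one constant polynomial, so $r$ can be moved to an endpoint without passing through a constant. Next deform $a$, through distinct points with sum zero, into the sixth roots of unity, keeping $r$ at the endpoint. To obtain such a deformation, interpolate linearly between the ordered angles and equally spaced ones. Then restore the sum zero by the map $z\mapsto(z-w)/(1-\bar wz)$, where $w$ is the conformal barycentre \cite{DE} of the six points. This is the unique minimum point of the proper, hyperbolically strictly convex function $\sum_j\log\bigl(|a_j-w|^2/(1-|w|^2)\bigr)$. It varies continuously and equals 0 at both ends.

All triples along the lifted path are smooth. At its end $r=36(1\pm\sin3t)$, so $f$ is a multiple of $z^3\pm\ii$ for one choice of sign. On the three columns with $a_j^3=1$, the rows are then proportional to $1,a_j,a_j^2$. This is a Hadamard submatrix, as required.

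\medskip

\emph{The case $k=2$.} Twin rows are part of some $H(D)$. Near any other $a$, the solutions of $\sum a_j=0$ form a three-dimensional manifold modulo rotation, in which those with distinct entries are dense. For these a flat third row was found above. By compactness a third row always exists, and the case $k=3$ applies.

\medskip

\emph{The case $k=4$.} Let $D=\diag(1,1,\ii)$. The rows orthogonal to the triple $(F\ \ DF)$ are $(cF\ \ {-cDF})$, with $c=(c_0,c_1,c_2)\in\C^3$. Such a row is flat if and only if $|c|=1$ and the numbers $p_n=c_{n+1}\bar c_n$, $n\in\mathbb Z_3$, satisfy
\[
p_0+p_1+p_2=p_0+\ii p_1-\ii p_2=0 .
\]
Thus $p$ is a multiple of $(2,\ii-1,-\ii-1)$. Either $c$ lies on a coordinate axis, or $|c_2|^2=1/5$. Add to the triple the flat row given by $c=(2,2,\ii-1)/\sqrt{10}$. A completion would extend $c$ to an orthonormal basis of solutions. No coordinate axis is orthogonal to $c$, so all three basis vectors would have $|c_2|^2=1/5$. This is impossible, since these three numbers must add up to 1.
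\end{proof}

\section{Conclusion and outlook}

Karlsson's theorem is the zero set of an estimate that holds for all Hadamard matrices of order 6. The $H_2$-reducible matrices are the walls of a system of reflections of the four-dimensional manifold $\cM$. Every $2\times2$ permanent vanishes to first order on nine of the walls and nowhere else, and the square root in Corollary \ref{cor:stable} reflects the fact that two of the nine can cross. Theorem \ref{thm:complete} gives a complementary picture of the same manifold, in which three rows may be chosen freely, subject only to orthogonality, and in general determine the rest.

The constants in Theorem \ref{thm:main} and Corollary \ref{cor:stable} come from compactness, and no numerical values have been obtained. Explicit values could be useful in certified computations of the kind carried out in \cite{CT2}. It would also be of interest to determine the shape of the chambers into which the 225 mirrors divide $\cM$. The argument relies on the passage from three rows to the complementary three, and it does not address higher orders.

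\end{document}
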